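\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\rest}{{\restriction}}

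\begin{document}

\title[Endomorphism rings and incompactness]{Prescribing endomorphism rings at every incompactness cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Baer's realization problem for $\lambda$-free and $\lambda$-separable abelian groups. The aim is to prescribe the endomorphism ring modulo the ideal $\End_{<\lambda}$ of maps with image of size less than $\lambda$, which a $\lambda$-separable group cannot avoid.

We prove in ZFC that this can be done as soon as there is one non-free $\lambda$-free group of cardinality $\lambda$. For every ring $R$ with free additive group there is then a $\lambda$-free group $G$ with $\End(G)=R\oplus\End_{<\lambda}(G)$, and below the first measurable cardinal $G$ can be chosen $\lambda$-separable. A version for modules covers all reduced torsion-free rings of size less than $\lambda$. The theorem applies outright to $\aleph_1$, and to unboundedly many cardinals below the first fixed point of the aleph function. Modulo large cardinals, this range is best possible.

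No prediction principle is used. Its place is taken by an extension of $\bZ^{(\lambda)}$ along which a map to a free group extends exactly when its image has size less than $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Baer's realization problem} asks which rings are endomorphism rings of abelian groups. It acquires a set-theoretic side when the group has to be \emph{$\lambda$-free}, meaning that its subgroups of size less than $\lambda$ are free. A realization theorem for such groups yields in particular a $\lambda$-free group which is not free. This paper concerns the converse:
\begin{quote}
\emph{Does the mere existence of a non-free almost free group suffice for a realization theorem?}
\end{quote}

Corner \cite{Co63} realized all countable reduced torsion-free rings. Dugas and G\"obel \cite{DG82} realized cotorsion-free rings on $\lambda$-free modules from a diamond principle, and black boxes give $\aleph_1$-free modules in ZFC \cite{CG85}. G\"obel, Herden and Shelah \cite{GHS} reached $\aleph_n$-freeness for finite $n$, and G\"obel and Trlifaj \cite[Problem 24.10.2]{GT} asked for more. Recently Asgharzadeh, Golshani and Shelah \cite{AGS} obtained $\mu^+$-free realizations for strong limit $\mu$ of countable cofinality such that $\min\{\rho:2^\rho>2^\mu\}<2^\mu$. This assumption fails for every $\mu$ under GCH.

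Two consistency results, both relative to large cardinals, limit what ZFC can prove. Let $\Inc$ be the class of uncountable $\lambda$ for which there is a non-free $\lambda$-free group of cardinality $\lambda$, and let $\lambda_*$ be the first fixed point of the aleph function. Magidor and Shelah \cite{MS} proved that $\Inc$ is unbounded in $\lambda_*$, and that consistently all $\lambda_*$-free groups are free. Shelah \cite{Sh20} constructed $\aleph_{\omega_1\cdot n}$-free groups with trivial dual, and showed that consistently every non-zero $\aleph_{\omega_1\cdot\omega}$-free group maps onto $\bZ$. From $\aleph_{\omega_1\cdot\omega}$ on, a ZFC theorem must therefore allow an ideal of additional endomorphisms.

The same is true, for every $\lambda$, of the \emph{$\lambda$-separable} groups, in which each subset of size less than $\lambda$ lies in a free direct summand. For these groups the best one can ask for is
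\begin{equation}\label{goal}
\End(G)=R\oplus\End_{<\lambda}(G),
\end{equation}
where $\End_{<\lambda}(G)$ consists of the endomorphisms with image of size less than $\lambda$. The analogue for separable groups and maps of finite rank holds in ZFC \cite{DG85,CG85,GHP}. For $\aleph_1$-separable groups, realization theorems have come from diamond-type hypotheses; see \cite{Th90} and the discussion in \cite{ES}. Eklof and Shelah \cite{ES} settled Kaplansky's test problems for $\aleph_1$-separable groups of size $\aleph_1$ in ZFC. However, under the Proper Forcing Axiom every such group has a free summand of rank $\aleph_1$ \cite[Chapter VIII]{EM}, and this excludes \eqref{goal} for $R=\bZ$. We know of no earlier ZFC proof of \eqref{goal} for $\aleph_1$-separable groups of any uncountable size.

Our starting point is an analogue of the inclusion $\bZ^{(\omega)}\subseteq\bZ^\omega$. By Specker's theorem \cite{Sp}, a map from $\bZ^{(\omega)}$ to a free group extends to the product only if its image has finite rank. The product is useless here, since it is not even $\aleph_2$-free. Section~\ref{sec3} provides a substitute. Call $\lambda$ \emph{non-measurable} if there is no measurable cardinal $\leq\lambda$.

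\begin{theorem}\label{intro1}
Let $\lambda\in\Inc$ be non-measurable. Then $F=\bZ^{(\lambda)}$ is contained in a group $E$ of size at most $2^\lambda$ such that:
\begin{enumerate}
\item[(a)] $E/F$ is $\lambda$-separable;
\item[(b)] a homomorphism from $F$ to a free group extends to $E$ if and only if its image has size less than $\lambda$.
\end{enumerate}
\end{theorem}

Copies of $E$ can thus be glued to a group so as to destroy homomorphisms with large image while keeping all those with small image. In Section~\ref{sec4} this leads to our main result.

\begin{theorem}\label{intro2}
Assume that:
\begin{enumerate}
\item[(a)] $\lambda\in\Inc$;
\item[(b)] $R_0$ is a ring of size less than $\lambda$ with reduced torsion-free additive group;
\item[(c)] $R\supseteq R_0$ is a ring, of any size, which is free as a left $R_0$-module;
\item[(d)] $\nu=\nu^\lambda\geq|R|$ is a regular cardinal.
\end{enumerate}
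Then there is an $R$-module $M$ of size $\nu$, which is $\lambda$-free over $R_0$, such that
\[
\End_{\bZ}(M)=R\oplus\End_{<\lambda}(M).
\]
If $\lambda$ is non-measurable, then $M$ can be chosen $\lambda$-separable over $R_0$.
\end{theorem}

Clause (d) is no restriction on cardinal arithmetic, as it holds for $\nu=(\kappa^\lambda)^+$ whenever $\kappa\geq|R|$. The case $R_0=R$ includes all cotorsion-free rings of size less than $\lambda$. The case $R_0=\bZ$ gives \eqref{goal} for all rings with free additive group. In contrast with \cite{AGS}, the ring is realized modulo an ideal; as explained above, an ideal is unavoidable in this generality.

In particular, ZFC proves \eqref{goal} with $\lambda$-separable $G$ for $\lambda=\aleph_1,\aleph_2,\dots$ and for unboundedly many $\lambda<\lambda_*$. The opening question has a positive answer too: for every uncountable $\theta$, either all $\theta$-free groups are free, or they satisfy a realization theorem of the form \eqref{goal}. See Corollaries~\ref{cor1} and~\ref{cor2}.

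Here is the plan of the proof. From $\lambda\in\Inc$ we extract a system of linear equations which is solvable for right-hand sides of small support, but not for sufficiently independent ones. Splitting a stationary set gives countably many versions of this system which do not interfere with each other. An ultrafilter argument turns them into groups $E_k$ as in Theorem~\ref{intro1}. Gluing two kinds of $E_k$ along all maps from $F$ into a submodule makes that submodule fully invariant up to a small error. Countably many such submodules then force every endomorphism to be a scalar up to a small error.

Several ingredients have classical sources. The tree in Construction~\ref{tree} is a $\lambda$-system in the sense of Shelah \cite{Sh85}, and matching the cofinalities along its branches goes back to that work. The existence of a non-free $\lambda$-separable group for each $\lambda\in\Inc$ is also due to Shelah \cite{Sh96}. The ultrafilter argument is modelled on \L o\'s's theorem on slender groups \cite[Chapter III]{EM}. Distinguished submodules are used in the manner of Corner \cite{Co69}, and the ladder argument in Section~\ref{sec4} adapts ideas from \cite{VPH,Sh74}.

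\section{Conveniences}

We fix the terminology and list the results that will be quoted. Groups are abelian, rings have $1\neq0$, modules are unitary left modules, and $\otimes$ is taken over $\bZ$. ``Almost all'' means all but finitely many. Given an uncountable cardinal $\lambda$, a set is \emph{small} if it has size less than $\lambda$.

\begin{definition}
Let $M$ be a module over a small ring.
\begin{enumerate}
\item[(i)] $M$ is \emph{$\lambda$-free} if each small subset lies in a free submodule.
\item[(ii)] $M$ is \emph{$\lambda$-separable} if each small subset lies in a small free direct summand.
\item[(iii)] $\End_{<\lambda}(M)$ is the two-sided ideal of $\End_\bZ(M)$ formed by the additive maps with small image.
\end{enumerate}
\end{definition}

A \emph{transversal} of a family of sets is an injective choice function.

\begin{fact}\label{facts}
\begin{enumerate}
\item[(i)] \textup{(Shelah \cite{Sh75})} All members of $\Inc$ are regular.
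\item[(ii)] \textup{(Shelah \cite{Sh85}; see also \cite[Chapter VII]{EM})} If $\lambda\in\Inc$, there is a family $\langle s_i:i<\lambda\rangle$ of countable sets without a transversal such that each $\alpha<\lambda$ has a well-ordering $\prec$ for which all the sets $s_i\setminus\bigcup_{j\prec i}s_j$, $i<\alpha$, are infinite.
\item[(iii)] \textup{(See \cite{MS,EM})} $\Inc$ contains $\aleph_n$ for $1\leq n<\omega$, and is unbounded in $\lambda_*$.
\item[(iv)] \textup{(Specker \cite{Sp}, N\"obeling \cite{No})} For any set $\Omega$, the countable subgroups of $\bZ^\Omega$ are free, and so is the subgroup of all bounded functions.
\end{enumerate}
\end{fact}

\begin{notation}\label{models}
Let $\kappa$ be regular and uncountable. A \emph{$\kappa$-filtration} of a set $A$ is an increasing continuous chain $\langle A_\alpha:\alpha<\kappa\rangle$ of sets of size less than $\kappa$ with union $A$.

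Elementary submodels are taken in $(H(\chi),\in,<^*)$, where $\chi$ is a large regular cardinal and $<^*$ is a well-ordering. For stationary $S\subseteq\kappa$, any given parameter belongs to an elementary submodel $K\ni\kappa$ with $|K|<\kappa$ and $K\cap\kappa\in S$. Members of $K$ of size less than $\kappa$ are then subsets of $K$, and $A\cap K=A_{K\cap\kappa}$ for each $\kappa$-filtration belonging to $K$.

For regular $\lambda$, a \emph{model} is a small elementary submodel $K\ni\lambda$ such that $\delta_K:=K\cap\lambda$ is an ordinal.
\end{notation}

All our non-extension arguments end with the next lemma.

\begin{lemma}\label{infinite}
Let $A$ be a reduced torsion-free group. For $m<\omega$ let $u_m\in A^{(\omega)}$ satisfy $u_m(m)\neq0$ and $u_m(n)=0$ for $n>m$. Then there are positive integers $q_m$ such that the equations
\[
y_m-(m+2)y_{m+1}=q_mu_m\qquad(m<\omega)
\]
have no solution in $A^{(\omega)}$.
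\end{lemma}

\begin{proof}
Put $q_0=1$. As $\bigcap_{q>0}qA=0$, we can choose a multiple $q_{m+1}$ of $q_m$ with $(m+1)!\,q_mu_m(m)\notin q_{m+1}A$. A solution would satisfy, for $n\geq m$,
\[
y_0(m)=\sum_{m\leq j\leq n}(j+1)!\,q_ju_j(m)+(n+2)!\,y_{n+1}(m).
\]
For large $n$ this gives $y_0(m)\equiv(m+1)!\,q_mu_m(m)$ modulo $q_{m+1}A$. So $y_0(m)\neq0$ for every $m$, which is impossible in the direct sum.
\end{proof}

\section{Incompactness and a test embedding}\label{sec3}

The goal of this section is Theorem~\ref{test}, which contains Theorem~\ref{intro1}.

\begin{hypothesis}
From now on $\lambda\in\Inc$, and $R_0$ is a small ring with reduced torsion-free additive group.
\end{hypothesis}

\begin{definition}
Let $T$ be a set. A \emph{row} is a sequence $a=\langle a_m:m<\omega\rangle$ in $\bZ^{(T)}$, and $\supp(a)$ is the union of the supports of its terms. We identify a family of rows $\langle a^i:i\in U\rangle$ with its index set $U$, put $\supp(U)=\bigcup_{i\in U}\supp(a^i)$, and consider the equations
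\begin{equation}\label{eqs}
y_{i,m}-(m+2)y_{i,m+1}+\sum_{t\in T}a^i_m(t)\,x_{t,m}=b_{i,m}\qquad(i\in U,\ m<\omega).
\end{equation}
Let $Y\subseteq T$.
\begin{enumerate}
\item[(i)] $U$ is \emph{solvable over $Y$} if \eqref{eqs} has a solution in every group, for all right-hand sides and all prescribed values of the $x_{t,m}$ with $t\in Y$.
\item[(ii)] $(U,Y)$ is \emph{critical} if $|U|$ is regular and uncountable, $U$ is not solvable over $Y$, and all subfamilies of smaller size are solvable over $Y$.
\item[(iii)] $(U,Y)$ is \emph{degenerate} if $U$ is finite and there are integers $c_i$ with greatest common divisor $1$ such that almost all terms of $\sum_{i\in U}c_ia^i$ are supported in $Y$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs}
\begin{enumerate}
\item[(i)] Solvability passes to subfamilies and to subsets of $Y$. It depends on $Y$ only through $Y\cap\supp(U)$.
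\item[(ii)] To solve \eqref{eqs}, it suffices to satisfy almost all equations of each row.
\item[(iii)] If $U$ is the disjoint union of a well-ordered sequence of families $U_\alpha$, each solvable over $Y\cup\bigcup_{\beta<\alpha}\supp(U_\beta)$, then $U$ is solvable over $Y$.
\item[(iv)] Let $U$ be solvable over $Y$, and let $U_j\subseteq U$ be pairwise disjoint finite sets. For each $j$ let $\tilde a^j$ agree in almost all terms with a combination $\sum_{i\in U_j}c_ia^i$ whose coefficients have greatest common divisor $1$. Then the family of the $\tilde a^j$ is solvable over $Y$.
\end{enumerate}
\end{observation}

\begin{proof}
Clause (i) is immediate. For (ii), redefine finitely many $y_{i,m}$ by downward recursion on $m$. For (iii), solve the families in turn, keeping the values of $x_{t,m}$ on the supports already treated. For (iv), write the given right-hand sides as $\sum_{i\in U_j}c_ib_{i,m}$, solve \eqref{eqs}, combine the equations, and use (ii).
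\end{proof}

\begin{lemma}\label{solv}
\begin{enumerate}
\item[(i)] If $U$ is solvable over $Y$, there is a countable-to-one function $\phi$ on $U$ with $\phi(i)\in\supp(a^i)\setminus Y$.
\item[(ii)] If $U$ is not solvable over $Y$, then $(U',Y)$ is critical or degenerate for some $U'\subseteq U$.
\item[(iii)] There is a critical pair $(U,\emptyset)$ with $|U|=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q_m$ be given by Lemma~\ref{infinite} for the unit vectors of $\bZ^{(\omega)}$. Solve \eqref{eqs} in $\bZ^{(U\times\omega)}$, with $b_{i,m}$ equal to $q_m$ times the unit vector at $(i,m)$, and with $x_{t,m}=0$ for $t\in Y$. For each $i$, some $x_{t,m}$ with $t\in\supp(a^i)$ must have a non-zero coordinate in $\{i\}\times\omega$. Put $\phi(i)=t$. Each $x_{t,m}$ has finite support, so $\phi$ is countable-to-one.

(ii) Suppose no subfamily is degenerate. For $U'\subseteq U$ let $G(U')$ have generators $y_{i,m}$ and $x_{t,m}$, for $i\in U'$ and $t\in\supp(U')\setminus Y$. Its relators are the left-hand sides of \eqref{eqs}, with the $x_{t,m}$ for $t\in Y$ deleted. They are linearly independent. Hence $U'$ is solvable over $Y$ exactly when they span a summand of the free group on the generators, that is, exactly when $G(U')$ is free.

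The $x_{t,m}$ freely generate a subgroup of $G(U')$ with quotient $\bQ^{(U')}$. So these groups are torsion-free, and inclusions of families induce embeddings. Map $G(U')$ to $\bZ^{(T\setminus Y)\times\omega}$ by sending $x_{t,m}$ to the unit vector at $(t,m)$, and $y_{i,m}$ to the vector whose $(t,n)$-coordinate is
\[
-\frac{(n+1)!}{(m+1)!}\,a^i_n(t)\quad\text{if }n\geq m,\qquad 0\quad\text{if }n<m.
\]
The relators go to zero. Each element, multiplied by a suitable positive integer, is a combination of the $x_{t,m}$ and the $y_{i,0}$. Since no subfamily is degenerate, it follows that the map is injective.

By Fact~\ref{facts}(iv), all countable subfamilies are therefore solvable over $Y$. Take an unsolvable $U'$ of least size. Then $G(U')$ witnesses $|U'|\in\Inc$, so $|U'|$ is regular and $(U',Y)$ is critical.

(iii) Enumerate the sets of Fact~\ref{facts}(ii) without repetition as $s_i=\{t_{i,j}:j<\omega\}$. Fix $k<\omega$, and let $a^i_m$ be the characteristic function of $\{t_{i,j}:k\leq j\leq m\}$. If $t\in\supp(a^i)$, then $a^i_m(t)=1$ for almost all $m$. So the single row $a^i$ is solvable over any set not containing its support. By Observation~\ref{obs}(iii), all small subfamilies are solvable over $\emptyset$.

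Suppose that for every $k$ the whole family is solvable over $\emptyset$, and let $\phi_k$ be given by (i). The sets $\{\phi_k(i):k<\omega\}\subseteq s_i$ are infinite, and each point lies in only countably many of them. They therefore split into countable subfamilies with disjoint unions. A countable family of infinite sets has a transversal, so the $s_i$ have one, a contradiction.
\end{proof}

We now take a critical pair apart along a tree, and attach labels to its terminal nodes.

\begin{construction}\label{tree}
(a) We build a tree of finite sequences of ordinals. Each node $\rho$ carries a pair $(U_\rho,Y_\rho)$ which is critical or degenerate, and $\rho$ is terminal exactly in the second case. The root carries the pair of Lemma~\ref{solv}(iii), and we may assume $T=\supp(U_\emptyset)$.

Let $(U_\rho,Y_\rho)$ be critical and put $\kappa_\rho=|U_\rho|$. Choose a $\kappa_\rho$-filtration $\langle U_\rho^\alpha\rangle$ of $U_\rho$ with $U^0_\rho=\emptyset$, and write
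\[
Y_\rho^\alpha=Y_\rho\cup\supp(U^\alpha_\rho),\qquad W_\rho^\alpha=U_\rho^{\alpha+1}\setminus U_\rho^\alpha.
\]
By adding a witness at each step, we arrange that $W^\alpha_\rho$ is unsolvable over $Y^\alpha_\rho$ whenever some subfamily of $U_\rho\setminus U_\rho^\alpha$ of size less than $\kappa_\rho$ is. Call such an $\alpha$ \emph{bad}. The ordinal $0$ is not bad. The bad ordinals form a stationary set, since otherwise Observation~\ref{obs}(iii), applied along a club, would make $U_\rho$ solvable over $Y_\rho$.

There is a stationary set $S_\rho\subseteq\kappa_\rho$ of bad limit ordinals such that each $\delta\in S_\rho$ satisfies
\begin{equation}\label{dagger}
\cf(\delta)=\omega,\quad\text{or}\quad W^\delta_\rho\text{ is solvable over }Y^\gamma_\rho\text{ for all }\gamma<\delta.
\end{equation}
Indeed, suppose that for some $\gamma$ unboundedly many $W_\rho^\alpha$ are unsolvable over $Y_\rho^\gamma$. Then all ordinals $\geq\gamma$ are bad, and we use those of cofinality $\omega$. If there is no such $\gamma$, the second alternative in \eqref{dagger} holds on a club.

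The successors of $\rho$ are the nodes $\rho^\frown\delta$ with $\delta\in S_\rho$. Put $Y_{\rho^\frown\delta}=Y^\delta_\rho$, and choose $U_{\rho^\frown\delta}\subseteq W^\delta_\rho$ by Lemma~\ref{solv}(ii). Cardinalities decrease along branches, so the tree is well-founded.

(b) For terminal $\eta$, take a combination witnessing degeneracy and replace finitely many terms by $0$. This gives a row $a^\eta$ with
\[
\supp(a^\eta)\subseteq Y_\eta\cap\supp(U_\eta).
\]
Sets of terminal nodes are thereby families of rows. The finite sets $U_\eta$ are pairwise disjoint, so Observation~\ref{obs}(iv) applies to them. Let $J_\rho$ be the set of terminal nodes extending or equal to $\rho$. If $\sigma$ and $\rho$ are incomparable and $\sigma$ lies lexicographically to the left of $\rho$, then
\begin{equation}\label{left}
\supp(J_\sigma)\subseteq Y_\rho.
\end{equation}

(c) For each limit ordinal $\delta<\lambda$ fix a strictly increasing cofinal map $c_\delta:\cf(\delta)\to\delta$. For $\eta\in J_{\rho^\frown\delta}$ we try to define \emph{labels} $\tau^\rho_m(\eta)$, $m<\omega$, working from $\eta$ towards the root.
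\begin{enumerate}
\item[$\bullet$] If $\cf(\delta)=\omega$, put $\tau^\rho_m(\eta)=c_\delta(m)$.
\item[$\bullet$] Suppose $\cf(\delta)=\kappa_\sigma$ for a proper initial segment $\sigma$ of $\eta$ extending or equal to $\rho^\frown\delta$. Such a $\sigma$ is unique. If the $\tau^\sigma_m(\eta)$ are defined, put $\tau^\rho_m(\eta)=c_\delta(\tau^\sigma_m(\eta))$.
\end{enumerate}
In all other cases the labels are undefined. When defined, they are less than $\delta$ and increase strictly with $m$. Let $J_\rho[\gamma]$ be the set of $\eta\in J_\rho$ whose labels $\tau^\rho_m(\eta)$ are defined and all less than $\gamma$.
\end{construction}

\begin{lemma}\label{bounded}
Let $\rho$ be a non-terminal node and $\gamma<\kappa_\rho$.
\begin{enumerate}
\item[(i)] If $\gamma<\delta\in S_\rho$, then $J_\rho[\gamma]\cap J_{\rho^\frown\delta}$ is solvable over $Y_{\rho^\frown\delta}$.
\item[(ii)] $J_\rho[\gamma]$ is solvable over $Y_\rho$.
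\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\kappa_\rho$. If $\cf(\delta)=\omega$, the set in (i) is empty. Otherwise choose $\gamma'<\cf(\delta)$ with $c_\delta(\gamma')\geq\gamma$. The set is covered by the families $J_\sigma[\gamma']$, where $\sigma$ extends or equals $\rho^\frown\delta$ and $\kappa_\sigma=\cf(\delta)$. These nodes form an antichain in a well-founded tree, so they are well-ordered lexicographically. Each $J_\sigma[\gamma']$ is solvable over $Y_\sigma\supseteq Y_{\rho^\frown\delta}$ by induction. Now \eqref{left} and Observation~\ref{obs}(iii) give (i).

For (ii), the union of the $J_{\rho^\frown\delta}$ with $\delta\leq\gamma$ is solvable over $Y_\rho$, because $U_\rho^{\gamma+1}$ is. Append the families of (i) in increasing order of $\delta$.
\end{proof}

\begin{lemma}\label{generic}
Let $\eta$ be a terminal node of length $n$. For $1\leq l<n$ let $K_l$ be an elementary submodel containing $\eta\rest l$ and the data of Construction~\ref{tree}, with $K_l\cap\kappa_{\eta\rest l}=\eta(l)$. Then:
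\begin{enumerate}
\item[(i)] $\eta\notin K_l$ and $Y_{\eta\rest(l+1)}\setminus Y_{\eta\rest l}\subseteq K_l$;
\item[(ii)] for each $k<n$ the labels $\tau^{\eta\rest k}_m(\eta)$ are defined, and they belong to $K_l$ whenever $\max\{k,1\}\leq l<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (i) holds because $\eta(l)\notin K_l$ and $\supp(U_{\eta\rest l}^{\eta(l)})\subseteq K_l$.

We prove (ii) by downward induction on $k$. Put $\rho=\eta\rest k$, $\delta=\eta(k)$ and $\kappa=\cf(\delta)$. If the labels are defined and $k\geq1$, they lie in $\delta\subseteq K_k$. For $l>k$ we have $c_\delta\in K_l$; if moreover $\kappa<\kappa_{\eta\rest l}$, then the whole range of $c_\delta$ lies in $K_l$. This settles the case $\kappa=\omega$. Together with the induction hypothesis, it also settles the case in which $\kappa=\kappa_{\eta\rest j}$ for some $k<j<n$.

Suppose neither case holds. Let $j\in(k,n]$ be least with $|U_{\eta\rest j}|<\kappa$. Then $\supp(U_{\eta\rest j})$ has size less than $\kappa$, so there is a least $\gamma$ in the range of $c_\delta$ with
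\[
\supp(U_{\eta\rest j})\cap Y^\delta_\rho\subseteq Y^\gamma_\rho.
\]
We have $\gamma\in K_l$ for all $l\in(k,n)$. For $l<j$ the reason is that $\kappa<\kappa_{\eta\rest l}$, and for $l\geq j$ it is that $\gamma$ is definable from $\eta\rest j$. Let
\[
J=\{\zeta\in J_{\rho^\frown\delta}:\supp(a^\zeta)\cap Y_\rho^\delta\subseteq Y^\gamma_\rho\}.
\]
Then $\eta\in J$. By \eqref{dagger}, $J$ is solvable over $Y_\rho^\gamma$, and hence over $Y_\rho^\delta$ by Observation~\ref{obs}(i). The $<^*$-least function $\phi$ given by Lemma~\ref{solv}(i) for $(J,Y_\rho^\delta)$ belongs to every $K_l$ with $l>k$. Now $\phi(\eta)\in Y_\eta\setminus Y_{\eta\rest(k+1)}$, so $\phi(\eta)\in K_l$ for some $l\in(k,n)$ by (i). The fibres of $\phi$ are countable, so $\eta\in K_l$. This contradicts (i).
\end{proof}

The following proposition is all that we retain from the tree. We write $I_{<\gamma}$ and $I_{>\gamma}$ for the unions of the sets $I_\delta$ with $\delta<\gamma$ and $\delta>\gamma$, respectively.

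\begin{proposition}\label{system}
There are a stationary set $S\subseteq\lambda\setminus\{0\}$, pairwise disjoint small sets $I_\delta$ $(\delta\in S)$ with union $I$, a set $Z$ of unknowns with a $\lambda$-filtration $\langle Z_\gamma\rangle$ starting at $\emptyset$, and linear forms
\[
\ell_{\eta,m}=y_{\eta,m}-(m+2)y_{\eta,m+1}+a_{\eta,m},\qquad a_{\eta,m}\in\bZ^{(Z)}\quad(\eta\in I,\ m<\omega),
\]
such that the following hold, where $Z(\eta)=\bigcup_m\supp(a_{\eta,m})$.
\begin{enumerate}
\item[(a)] If $\eta\in I_\delta$, then $Z(\eta)\subseteq Z_{\delta+1}$.
\item[(b)] For $\delta\in S$ there is no countable-to-one function $\phi$ on $I_\delta$ with $\phi(\eta)\in Z(\eta)\setminus Z_\delta$.
\item[(c)] Let $\gamma<\lambda$, and let $b_{\eta,m}$ $(\eta\in I_{>\gamma},\ m<\omega)$ lie in a group $C$. Suppose that, for all $\eta$ outside a small set, $b_{\eta,m}=0$ for almost all $m$. Then every map $Z_\gamma\to C$ extends to a solution in $C$ of the equations $\ell_{\eta,m}=b_{\eta,m}$ $(\eta\in I_{>\gamma},\ m<\omega)$.
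\end{enumerate}
\end{proposition}

\begin{proof}
Put $S=S_\emptyset$, $Y^\gamma=Y^\gamma_\emptyset$ and $\tau_m=\tau_m^\emptyset$. Let $I_\delta$ consist of those $\eta\in J_{\langle\delta\rangle}$ for which the $\tau_m(\eta)$ are defined. Define
\[
\begin{gathered}
Z=\{z_{t,m,\tau}:t\in T,\ m<\omega,\ \tau<\lambda\},\\
Z_\gamma=\{z_{t,m,\tau}\in Z:t\in Y^\gamma,\ \tau<\gamma\},\qquad
a_{\eta,m}=\sum_ta^\eta_m(t)\,z_{t,m,\tau_m(\eta)}.
\end{gathered}
\]
Clause (a) is clear.

Suppose $\phi$ violates (b). Starting from the node $\langle\delta\rangle$, choose successively elementary submodels $K_l$ containing $\phi$, the tree data and $\eta\rest l$, with $\eta(l):=K_l\cap\kappa_{\eta\rest l}\in S_{\eta\rest l}$. This ends at a terminal node $\eta$, and $\eta\in I_\delta$ by Lemma~\ref{generic}. Write $\phi(\eta)=z_{t,m,\tau}$. Since $\tau=\tau_m(\eta)<\delta$, we have $t\in Y_\eta\setminus Y^\delta$. By Lemma~\ref{generic}, some $K_l$ contains both $t$ and $\tau$. It then contains $\phi(\eta)$, and hence $\eta$, a contradiction.

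For (c), choose $\gamma'\geq\gamma$ such that the exceptional $\eta$ lie in $I_{<\gamma'}$. We give values to the $z_{t,m,\tau}$ in three ranges of $\tau$.

First, $I_{>\gamma}\cap J_\emptyset[\gamma]$ is solvable over $Y^\gamma$, by Lemma~\ref{bounded}(i) and Observation~\ref{obs}(iii). In its equations move the prescribed terms to the right, and solve \eqref{eqs} with $x_{t,m}=0$ for $t\in Y^\gamma$. Put $z_{t,m,\tau}=x_{t,m}$ for $t\notin Y^\gamma$ and $\tau<\gamma$.

Second, the family of those $\eta\in I_{>\gamma}$ which lie in $J_\emptyset[\gamma']\setminus J_\emptyset[\gamma]$ is solvable over $\emptyset$, by Lemma~\ref{bounded}(ii). Take a solution $x'_{t,m}$ of \eqref{eqs} for it, and put $z_{t,m,\tau}=x'_{t,m}$ for $\gamma\leq\tau<\gamma'$. Almost all labels of each such $\eta$ lie in this interval.

Third, put $z_{t,m,\tau}=0$ for $\tau\geq\gamma'$. Each remaining $\eta$ has almost all labels in this range, and almost all right-hand sides zero, so we put $y_{\eta,m}=0$.

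Almost all equations of each $\eta$ now hold. The others are corrected as in Observation~\ref{obs}(ii).
\end{proof}

\begin{notation}
Split $S$ into disjoint stationary sets $S_k$, $k\leq\omega$. For $k<\omega$ let $I^k=\bigcup_{\delta\in S_k}I_\delta$. Let $Q_k$ be the group generated by $Z$ and the $y_{\eta,m}$, subject to $\ell_{\eta,m}=0$, where $\eta$ ranges over $I^k$. Let $Q_k^\gamma$ be the subgroup generated by $Z_\gamma$ and the $y_{\eta,m}$ with $\eta\in I^k\cap I_{<\gamma}$. These subgroups form a $\lambda$-filtration of $Q_k$. From now on, models contain $R_0$, the system of Proposition~\ref{system} and this partition.
\end{notation}

\begin{lemma}\label{Q}
Each $Q_k^\gamma$ is free. If $\gamma\notin S_k$, it is a direct summand of $Q_k$.
\end{lemma}

\begin{proof}
A linear combination of the forms which involves some $\ell_{\eta,m}$ has a non-zero coefficient at some $y_{\eta,n}$. So the forms are independent. By Proposition~\ref{system}(a), it also follows that $Q_k^\gamma=P/W$, where $P$ is free on the listed generators and $W$ has as a basis the $\ell_{\eta,m}$ with $\eta\in I^k\cap I_{<\gamma}$. Clause (c) of that proposition, applied at the ordinal $0$, gives a retraction $P\to W$. Thus $Q_k^\gamma$ is free.

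If $\gamma\notin S_k$, then $I^k\subseteq I_{<\gamma}\cup I_{>\gamma}$. Clause (c), with zero right-hand sides and the natural map $Z_\gamma\to Q_k^\gamma$, gives a retraction $Q_k\to Q_k^\gamma$.
\end{proof}

\begin{definition}
Let $k\leq\omega$. An $R_0$-module is \emph{$k$-clean} if it is the union of a continuous well-ordered chain of submodules, starting at $0$, in which each factor is isomorphic to $R_0$ or to $R_0\otimes Q_l$ for some $l<\omega$ with $l\neq k$.
\end{definition}

This class is closed under transfinite extensions. A $k$-clean module $N$ is torsion-free, and $\bQ\otimes N$ is free over $\bQ\otimes R_0$, since this holds for the factors.

\begin{lemma}\label{clean}
Let $N$ be $k$-clean, and let $K_1,K_2\subseteq K$ be three models to which $N$ belongs. Then $N\cap K$ is free. If $\delta_{K_1},\delta_{K_2}\in S_k$, then
\[
(N\cap K)\big/\big((N\cap K_1)+(N\cap K_2)\big)
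\]
is free as well.
\end{lemma}

\begin{proof}
Take the $<^*$-least witnessing chain $\langle N_i\rangle$ and quotient maps $\pi_i:N_{i+1}\to C_i$, where $C_i$ is $R_0$ or some $R_0\otimes Q_l$. For a submodule $P$ put $P[i]=\pi_i(P\cap N_{i+1})$. If $P\subseteq P'$, the induced chain on $P'/P$ has factors $P'[i]/P[i]$. By elementarity, $(N\cap K)[i]$ equals $C_i\cap K$ if $i\in K$, and $0$ otherwise. The same holds for $K_1$ and $K_2$.

Write $P_1=N\cap K_1$ and $P_2=N\cap K_2$. We claim that $(P_1+P_2)[i]=P_1[i]+P_2[i]$. Represent a given element of $(P_1+P_2)\cap N_{i+1}$ as $u_1+u_2$, with $u_1\in P_1\cap N_{j+1}$, $u_2\in P_2\cap N_{j+1}$, and $j\geq i$ as small as possible. If $j>i$, then $\pi_j(u_1)=-\pi_j(u_2)\neq0$, so $j$ and this element belong to $K_1\cap K_2$. So does its $<^*$-least preimage $w$. The representation $(u_1-w)+(u_2+w)$ contradicts the choice of $j$. Hence $j=i$, proving the claim.

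Every non-zero factor of either module in the statement is therefore $R_0$ or $R_0\otimes(Q_l^{\delta_K}/Q_l^\gamma)$, with $l\neq k$ and $\gamma\in\{0\}\cup S_k$. These are free by Lemma~\ref{Q}.
\end{proof}

We can now define the test groups.

\begin{construction}\label{E}
Let $F=\bigoplus_{\xi<\lambda}\bZ e_\xi$.

(a) Suppose $\lambda$ is non-measurable. Let $\Omega$ be the set of maps $p:\lambda\to\lambda$ with small range. For $p\neq q$ let $\Delta(p,q)$ be the first place where they differ. Let $\mathcal B$ be the $\sigma$-algebra on $\Omega$ generated by the sets
\[
\{p:p(\xi)\in A\},\quad\{p\neq q:\Delta(p,q)\in A\}\qquad(\xi<\lambda,\ A\subseteq\lambda,\ q\in{}^\lambda\lambda).
\]
It has size $2^\lambda$ and contains the singletons. Let $\mathcal S$ be the group of $\mathcal B$-measurable functions $\Omega\to\bZ$ with finite range.

If there is a measurable cardinal $\leq\lambda$, put instead $\Omega=\emptyset$ and $\mathcal S=\bZ$.

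(b) In both cases $\mathcal S$ has a basis containing $1$; in the first case use Fact~\ref{facts}(iv) and evaluation at a point. Put
\[
D=F\otimes\mathcal S,\qquad D_{\geq\gamma}=\bigoplus_{\xi\geq\gamma}e_\xi\otimes\mathcal S,
\]
and identify $F$ with $F\otimes1$. Each $p\in\Omega$ defines a homomorphism with small image,
\[
\hat p:D\longrightarrow F,\qquad \hat p(e_\xi\otimes f)=f(p)\,e_{p(\xi)}.
\]

(c) Fix $k<\omega$. An array $b=\langle b_{\eta,m}:\eta\in I^k,\ m<\omega\rangle$ in $D$ is \emph{null} if:
\begin{enumerate}
\item[$(c_1)$] for each $\gamma<\lambda$, the set of $(\eta,m)$ with $b_{\eta,m}\notin D_{\geq\gamma}$ is small;
\item[$(c_2)$] for each $p\in\Omega$ and $\eta\in I^k$, we have $\hat p(b_{\eta,m})=0$ for almost all $m$.
\end{enumerate}

(d) For every null array $b$, adjoin to $D$ new generators $z^b$ $(z\in Z)$ and $y^b_{\eta,m}$ $(\eta\in I^k,\ m<\omega)$, subject to the equations $\ell_{\eta,m}=b_{\eta,m}$. Call the resulting group $E_k$.
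\end{construction}

The forms $\ell_{\eta,m}$ are independent, so $D\subseteq E_k$ and $E_k/D$ is a direct sum of copies of $Q_k$. Also $D/F$ is free and $|E_k|\leq2^\lambda$. Consequently $R_0\otimes(E_k/F)$ is $l$-clean for all $l\neq k$.

\begin{lemma}\label{heavy}
Let $k<\omega$, let $N$ be $k$-clean, and let $h:E_k\to N$ be additive. Call a subgroup $H\subseteq D$ \emph{heavy} if $|h(H\cap D_{\geq\gamma})|\geq\lambda$ for all $\gamma<\lambda$. There is no sequence $\langle H_m:m<\omega\rangle$ of heavy subgroups such that each $\hat p$, $p\in\Omega$, vanishes on almost all $H_m$.
\end{lemma}

\begin{proof}
Suppose there is one. We construct a null array whose image under $h$ gives equations with no solution in $N$.

Fix a basis $\Gamma$ of $\bQ\otimes N$ over $\bQ\otimes R_0$. Choose a continuous chain of models $\langle K_\alpha:\alpha<\lambda\rangle$ with $K_\alpha\in K_{\alpha+1}$, and with all the objects named so far in $K_0$. Let $S'$ be the stationary set of $\delta\in S_k$ with $K_\delta\cap\lambda=\delta$.

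Fix $\delta\in S'$, and let $\beta$ be the next member of $S'$. By Lemma~\ref{clean}, the module
\[
P_\delta=(N\cap K_\beta)/(N\cap K_\delta)
\]
is free. Fix a basis of it, and put $\kappa=|I_\delta\times\omega|$.

Since $R_0$ is small, $h(H_m\cap D_{\geq\delta})$ involves at least $\lambda$ members of $\Gamma$. By elementarity, $h(H_m\cap D_{\geq\delta}\cap K_\beta)$ involves at least $\kappa$ members of $\Gamma\setminus K_\delta$. Elements of $N\cap K_\delta$ involve none of these. Hence the image of $H_m\cap D_{\geq\delta}\cap K_\beta$ in $P_\delta$ lies in no submodule generated by fewer than $\kappa$ elements.

Order $I_\delta\times\omega$ in type $\kappa$, with $(\eta,m)$ before $(\eta,m+1)$. Along this order choose
\[
b'_{\eta,m}\in H_m\cap D_{\geq\delta}\cap K_\beta
\]
and a basis vector $w_{\eta,m}$ of $P_\delta$ which occurs in the image of $b'_{\eta,m}$, but not in the image of any earlier choice. The $w_{\eta,m}$ are distinct. For fixed $\eta$, let $u_m$ be the projection of the image of $b'_{\eta,m}$ to $\bigoplus_nR_0w_{\eta,n}$. These vectors satisfy the hypothesis of Lemma~\ref{infinite}. With the integers $q_m$ of that lemma, put $b_{\eta,m}=q_mb'_{\eta,m}$.

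Do this for all $\delta\in S'$, and let the remaining entries be zero. The array $b$ is null. Applying $h$ to its generators in $E_k$, we obtain a solution in $N$ of the equations $\ell_{\eta,m}=h(b_{\eta,m})$, in which $z$ has the value $h(z^b)$.

Choose a model $K$ containing $h$, $b$ and $\langle K_\alpha:\alpha<\lambda\rangle$, with $\delta:=\delta_K\in S'$. Let $\beta$ be the next member of $S'$. Then $K\cap K_\beta=K_\delta$, and $h(z^b)\in K$ for $z\in Z_\delta$. Choose a model $K'$ with $K,K_\beta\in K'$. It contains the values of all the unknowns in the equations indexed by $I_\delta$. By Lemma~\ref{clean}, the submodule
\[
\big((N\cap K)+(N\cap K_\beta)\big)\big/(N\cap K)\cong P_\delta
\]
of $(N\cap K')/(N\cap K)$ has free quotient, and so is a summand. Thus the quotient map $N\cap K_\beta\to P_\delta$ extends to a linear map $\pi:N\cap K'\to P_\delta$ vanishing on $N\cap K$.

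For $\eta\in I_\delta$, apply $\pi$ to the equations of $\eta$ and project to $\bigoplus_nR_0w_{\eta,n}$. By the choice of the $q_m$, there is $z\in Z(\eta)$ such that some $w_{\eta,n}$ occurs in $\pi(h(z^b))$. Necessarily $z\notin Z_\delta$. Put $\phi(\eta)=z$. The $w_{\eta,n}$ are distinct and supports are finite, so $\phi$ is finite-to-one. This contradicts Proposition~\ref{system}(b).
\end{proof}

We arrive at the theorem announced at the start of the section.

\begin{theorem}\label{test}
For each $k<\omega$ the inclusion $F\subseteq E_k$ has the following properties.
\begin{enumerate}
\item[(i)] If $N$ is $k$-clean and $h:E_k\to N$ is additive, then $h(F)$ is small.
\item[(ii)] If $K$ is a model containing the data of Construction~\ref{E} and $\delta_K\notin S_k$, then $(E_k/F)\cap K$ is a direct summand of $E_k/F$.
\item[(iii)] If $\lambda$ is non-measurable, then every homomorphism from $F$ to a small group $C$ extends to a homomorphism $E_k\to C$.
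\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose $h(F)$ is not small. Then $F$ is heavy. If $\Omega=\emptyset$, the constant sequence $H_m=F$ already contradicts Lemma~\ref{heavy}. So assume that $\lambda$ is non-measurable.

For $B\in\mathcal B$ let $\mathcal S_B$ be the group of functions in $\mathcal S$ supported in $B$, and call $B$ heavy if $F\otimes\mathcal S_B$ is heavy. The sets which are not heavy form an ideal, and $\Omega$ is heavy. The map $\hat p$ vanishes on $F\otimes\mathcal S_B$ when $p\notin B$. Hence Lemma~\ref{heavy} gives:
\begin{enumerate}
\item[$(*)$] there is no sequence $\langle B_m:m<\omega\rangle$ of heavy sets such that each point of $\Omega$ belongs to only finitely many $B_m$.
\end{enumerate}
No singleton $\{p\}$ is heavy. Otherwise $H=(F\otimes\mathcal S_{\{p\}})\cap\ker\hat p$ would be heavy, because $\hat p$ has small image. But every $\hat q$ vanishes on $H$, contrary to Lemma~\ref{heavy}.

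By $(*)$ there is no infinite disjoint family of heavy sets. So some heavy set $B_*$ cannot be split into two heavy sets, and
\[
\mathcal U=\{B\in\mathcal B:B\cap B_*\text{ is heavy}\}
\]
is an ultrafilter on $\mathcal B$ containing no singleton. It is countably complete: if a decreasing sequence $B_m\in\mathcal U$ had intersection $B\notin\mathcal U$, the sets $B_m\setminus B$ would violate $(*)$.

All countably complete ultrafilters on $\lambda$ are principal. Hence for each $\xi$ there is $q(\xi)<\lambda$ with $\{p:p(\xi)=q(\xi)\}\in\mathcal U$. As $\Omega\setminus\{q\}\in\mathcal U$, there is likewise $\xi$ with $\{p\neq q:\Delta(p,q)=\xi\}\in\mathcal U$. We have found two disjoint members of $\mathcal U$, a contradiction.

(ii) Put $\delta=\delta_K$ and $C=(E_k/F)\cap K$. Take in $K$ a basis of $D/F$ consisting of cosets of elements $e_\xi\otimes f$. Then $C$ is generated by the basis vectors lying in $K$, and by the cosets of the $z^b$ and $y^b_{\eta,m}$ with $b\in K$, $z\in Z_\delta$ and $\eta\in I^k\cap I_{<\delta}$.

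Let $\pi:D\to C$ be the coordinate projection onto the basis vectors in $K$. It vanishes on $F$ and on $D_{\geq\delta}$. By $(c_1)$, for each null array $b$ only a small set of the $\pi(b_{\eta,m})$ are non-zero. If $b\notin K$, extend $\pi$ to the generators attached to $b$ by Proposition~\ref{system}(c) with $\gamma=0$. If $b\in K$, send the generators listed above to their cosets. This respects the equations with $\eta\in I_{<\delta}$, because their right-hand sides lie in $K$. Since $\delta\notin S_k$, Proposition~\ref{system}(c) with $\gamma=\delta$ takes care of all the other equations. The result is a retraction $E_k/F\to C$.

(iii) A homomorphism $F\to C$ takes fewer than $\lambda$ values on the $e_\xi$. It therefore equals $\psi\circ\hat p\rest F$ for some $p\in\Omega$ and $\psi:F\to C$. The map $\psi\circ\hat p$ extends it to $D$. By $(c_2)$ and Proposition~\ref{system}(c), it extends further to $E_k$.
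\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro1}]
Take $R_0=\bZ$ and $E=E_0$. Free groups are $0$-clean, so (b) follows from Theorem~\ref{test}(i) and (iii). For (a), apply Theorem~\ref{test}(ii) and Lemma~\ref{clean} to a model $K$ which contains the given small set and has $\delta_K\in S_\omega$.
\end{proof}

\section{Realization via the test embeddings}\label{sec4}

This section is devoted to Theorem~\ref{intro2} and its consequences.

\begin{proof}[Proof of Theorem~\ref{intro2}]
The argument has six steps. Note that $\nu\geq2^\lambda$.

\medskip
\noindent\textit{Step 1: a free module with operators.}

Let $V$ be the free $R$-module with basis $\{v_s\}$, where $s$ ranges over the non-empty finite strictly decreasing sequences of ordinals below $\nu$. Write $v_\alpha$ for $v_{\langle\alpha\rangle}$. Let $\Sigma=\{\alpha<\nu:\cf(\alpha)=\omega\}$. For $\alpha\in\Sigma$ fix a strictly increasing sequence $\langle\alpha[i]:i<\omega\rangle$ with limit $\alpha$. Define $R$-linear maps $d,e,f_i:V\to V$ by
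\[
d(v_{s^\frown\beta})=v_s\ \ (s\neq\emptyset),\qquad e(v_\alpha)=v_\alpha,\quad f_i(v_\alpha)=v_{\alpha[i]}\ \ (\alpha\in\Sigma),
\]
and by sending all other basis vectors to zero.

\medskip
\noindent\textit{Step 2: the recursion.}

\begin{construction}
We define $R$-modules $0=M_0\subseteq M_1\subseteq\cdots$ of size at most $\nu$. Given $M_n$, take two new copies $V,V'$ of the module of Step 1, with the natural isomorphism $v\mapsto v'$. Put
\[
L_n=M_n\oplus V\oplus V'.
\]
Split $\Sigma$ into stationary sets $\Sigma_u$, $u\in M_n$. Let $g:V\to M_n$ be the $R$-linear map which sends $v_\alpha$ to $u$ for $\alpha\in\Sigma_u$, and the other basis vectors to zero. Let $\mathcal X_n$ be the countable family consisting of $M_n\oplus V$ and the graphs
\[
X_f=\{v'+f(v):v\in V\},\qquad f\in\{0,\mathrm{id},d,e,g,f_0,f_1,\dots\}.
\]
To each $X\in\mathcal X_n$ assign two natural numbers. We do this so that no number is used twice in the whole recursion.

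For each $X\in\mathcal X_n$, each $k$ assigned to $X$, and each additive map $j:F\to X$, attach to $L_n$ a new copy of $R\otimes E_k$, identifying $r\otimes w$ with $r\,j(w)$ for $w\in F$. Let $M_{n+1}$ be the resulting pushout. Finally put $M=\bigcup_nM_n$.
\end{construction}

Since $R\otimes F\to R\otimes E_k$ is injective, we have $L_n\subseteq M_{n+1}$, and $M_{n+1}/L_n$ is the direct sum of the corresponding copies of $R\otimes(E_k/F)$. From $\nu^\lambda=\nu$ we get $|M|=\nu$.

\medskip
\noindent\textit{Step 3: freeness and separability.}

Recall that $R$ is free over $R_0$. As an $R_0$-module, $M$ is therefore the union of a continuous chain $\langle N_i\rangle$, starting at $0$, in which each step either adds a summand $R_0$ or is a pushout along some $R_0\otimes F\to R_0\otimes E_k$. So $M$ is $\omega$-clean. By Lemma~\ref{clean}, $M\cap K$ is free for every model $K\ni M$, and $M$ is $\lambda$-free over $R_0$.

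Suppose $\lambda$ is non-measurable. Given a small subset of $M$, choose a model $K$ with $\delta_K\in S_\omega$ which contains this set, the construction and the chain. We define a retraction $\pi:M\to M\cap K$ by recursion along the chain, keeping it equal to the identity on $N_i\cap K$. Limit steps and free steps present no difficulty.

At a pushout step, let $j:E_k\to N_{i+1}$ be the canonical map. To extend $\pi$ is to give an additive map $\varphi:E_k\to M\cap K$ extending $\pi\circ j\rest F$. One exists by Theorem~\ref{test}(iii). If $i\notin K$, then $N_{i+1}\cap K=N_i\cap K$ and any $\varphi$ will do.

If $i\in K$, then $j-\varphi$ maps $E_k\cap K$ into $M\cap K$ and vanishes on $F\cap K$. It induces a map on $(E_k/F)\cap K$, which extends to $E_k/F$ by Theorem~\ref{test}(ii). Adding this extension to $\varphi$, we achieve $\varphi=j$ on $E_k\cap K$. This suffices, since $N_{i+1}\cap K$ is generated by $N_i\cap K$ and $j(E_k\cap K)$. Hence $M$ is $\lambda$-separable over $R_0$.

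\medskip
\noindent\textit{Step 4: the chosen submodules are almost invariant.}

For the rest of the proof fix $h\in\End_\bZ(M)$.

\begin{claim}\label{invariant}
If $X\in\mathcal X_n$, then $(h(X)+X)/X$ is small.
\end{claim}

\begin{proof}
Let $k$ be assigned to $X$. Let $X^k$ be the sum of $X$ and the images of all the attached copies of $R\otimes E_k$. Then $X^k\cap L_n=X$. Thus $M/X^k$ contains $L_n/X$, and the quotient is a transfinite extension of free modules and modules $R\otimes(E_l/F)$ with $l\neq k$. Moreover, $L_n/X$ is isomorphic to $V$ or to $M_n\oplus V$, and $k$ was not used in building $M_n$. It follows that $M/X^k$ is $k$-clean.

Suppose the image of $h(X)$ in $M/X^k$ is not small. Choose $j:F\to X$ such that the elements $h(j(e_\xi))$ are distinct modulo $X^k$. By construction, $j$ extends to a map $E_k\to M$. Composing with $h$ and the quotient map contradicts Theorem~\ref{test}(i).

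So $h(X)$ is small modulo $X^k$. The same holds for the second number $k'$ assigned to $X$. Since $X^k\cap X^{k'}=X$, the claim follows.
\end{proof}

Choose a model $K$ containing $h$ and the construction. By Claim~\ref{invariant},
\[
h(X)\subseteq X+(M\cap K)\qquad(n<\omega,\ X\in\mathcal X_n).
\]
Bars will denote images in the abelian group $\bar M=M/(M\cap K)$. An additive map between subgroups of $M$ which belongs to $K$ induces a map between their images. This applies to $h$, to the operators above and to the coordinate projections. At each stage $n$ we obtain
\[
\bar L_n=\bar M_n\oplus\bar V\oplus\bar V',\qquad \bar V=\bigoplus_s\overline{Rv_s}.
\]
If $s\notin K$, then $Rv_s\to\overline{Rv_s}$ is injective.

The map $\bar h$ leaves invariant $\bar M_n\oplus\bar V$, the subgroup $\bar V'=\bar X_0$, and every graph $\bar X_f$. The graph of the identity shows that $\bar V$ is invariant, and that $\bar h$ acts in the same way on $\bar V$ and $\bar V'$. The other graphs then give
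\begin{equation}\label{commute}
\bar h\circ\bar f=\bar f\circ\bar h\quad\text{on }\bar V,\qquad f\in\{d,e,g,f_0,f_1,\dots\}.
\end{equation}

\medskip
\noindent\textit{Step 5: the club argument.}

\begin{claim}\label{local}
For every $u\in M$ we have $\bar h(\bar u)\in\overline{Ru}$.
\end{claim}

\begin{proof}
Work at a stage $n$ with $u\in M_n$. Let $\bar V^\alpha$ be the sum of those $\overline{Rv_s}$ for which the last entry of $s$ is at least $\alpha$. We show by induction on $\alpha$ that $\bar h(\bar v_s)\in\bar V^\alpha$ for all such $s$. This is trivial for $\alpha=0$, and at limits we take intersections. If the last entry of $s$ is at least $\alpha+1$, then \eqref{commute} gives
\[
\bar h(\bar v_s)=\bar d\big(\bar h(\bar v_{s^\frown\alpha})\big)\in\bar d(\bar V^\alpha)\subseteq\bar V^{\alpha+1}.
\]

There is a club of $\alpha<\nu$, all above $\sup(K\cap\nu)$, such that for each $\beta<\alpha$ the element $\bar h(\bar v_\beta)$ is supported on sequences of ordinals below $\alpha$. Pick $\alpha\in\Sigma_u$ in this club. By the preceding paragraph and \eqref{commute} for $e$, the element $\bar h(\bar v_\alpha)$ is a finite sum of non-zero terms $\overline{r_\gamma v_\gamma}$ with $\alpha\leq\gamma\in\Sigma$.

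Suppose the largest index $\gamma$ which occurs exceeds $\alpha$. Choose $i$ such that $\gamma[i]$ exceeds $\alpha$ and all the other indices. Then $\bar f_i(\bar h(\bar v_\alpha))$ has a non-zero coordinate at $\langle\gamma[i]\rangle$. By \eqref{commute} this element equals $\bar h(\bar v_{\alpha[i]})$, contrary to the choice of the club. Hence $\bar h(\bar v_\alpha)=\overline{rv_\alpha}$ for some $r\in R$. Applying $\bar g$ gives $\bar h(\bar u)=\overline{ru}$.
\end{proof}

\medskip
\noindent\textit{Step 6: a single scalar.}

Fix $n$, and take a basis vector $v=v_s$ of the copy of $V$ added at stage $n$, with $s\notin K$. By Claim~\ref{local}, $\bar h(\bar v)=\overline{r_nv}$ for a unique $r_n\in R$. For $u\in M_n$ we have $\bar h(\bar u)\in\bar M_n$, and
\[
\bar h(\bar u)+\overline{r_nv}=\bar h(\bar u+\bar v)=\overline{ru}+\overline{rv}
\]
for some $r\in R$. Comparing components gives $r=r_n$ and $\bar h(\bar u)=\overline{r_nu}$. Since $v\in M_{n+1}$, it also follows that $r_{n+1}=r_n$.

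Thus $h$ differs from multiplication by $r_0$ by a map with image in the small group $M\cap K$. Finally, multiplication by a non-zero element of $R$ has image of size $\nu$ already on $V$. So $R$ embeds in $\End_\bZ(M)$, and $\End_\bZ(M)=R\oplus\End_{<\lambda}(M)$.
\end{proof}

\begin{corollary}\label{cor1}
Let $\lambda\in\Inc$ be non-measurable. This holds for $\lambda=\aleph_n$ with $1\leq n<\omega$, and for unboundedly many $\lambda<\lambda_*$. Each of the following is satisfied by arbitrarily large $\lambda$-separable groups $G$:
\begin{enumerate}
\item[(a)] $\End(G)=R\oplus\End_{<\lambda}(G)$, for a given ring $R$ with free additive group;
\item[(b)] whenever $G=G_1\oplus G_2$, one of the summands is small;
\item[(c)] for a given $q\geq1$ and all $m,n\geq1$, we have $G^m\cong G^n$ if and only if $m\equiv n\pmod q$.
\end{enumerate}
\end{corollary}

\begin{proof}
The examples of $\lambda$ come from Fact~\ref{facts}(iii), and (a) is Theorem~\ref{intro2} with $R_0=\bZ$. For (b) take $R=\bZ$, so that every idempotent is congruent to $0$ or $1$ modulo $\End_{<\lambda}(G)$.

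For (c) use Corner's ring \cite{Co64}. It has free additive group, and it admits mutually inverse $m\times n$ and $n\times m$ matrices exactly when $m\equiv n\pmod q$. The ring homomorphisms $R\to\End(G)\to R$ show that the same is true of $\End(G)$.
\end{proof}

\begin{corollary}\label{cor2}
For every uncountable cardinal $\theta$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] All $\theta$-free groups are free.
\item[(b)] There is $\lambda\geq\theta$ such that, for every ring $R$ with free additive group, arbitrarily large $\lambda$-free groups $G$ satisfy $\End(G)=R\oplus\End_{<\lambda}(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (a) fails, the least size $\lambda$ of a non-free $\theta$-free group belongs to $\Inc$ and is at least $\theta$, so Theorem~\ref{intro2} gives (b). Conversely, a free group of rank at least $\lambda$ does not satisfy the equation in (b) with $R=\bZ$.
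\end{proof}

\begin{remark}
The groups in Theorem~\ref{intro2} have size at least $2^\lambda$. This cannot be lowered in ZFC. Under the Proper Forcing Axiom $2^{\aleph_1}=\aleph_2$, so for $\lambda=\aleph_1$ and $R=\bZ$ the theorem gives an $\aleph_1$-separable example of size $\aleph_2$, while there is none of size $\aleph_1$. We do not know whether non-measurability can be removed from the separability assertion of the theorem.
\end{remark}

\end{document}
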